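\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\begin{center}
{\bf\LARGE Lines in the central fibers of the Hilbert squares of ADE surface singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
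\end{center}
\vspace{0.4cm}

\begin{abstract}
We give a short proof of Yamagishi's theorem that the singularities of the Hilbert square of an ADE surface singularity are determined by the two-dimensional fibers of its symplectic resolution. From the rational curves in such a fiber we construct a map to the Springer resolution, and this map identifies the singularity with a Slodowy slice. All ADE-types are treated at once.
\end{abstract}

\section{Introduction}\label{1}

All varieties are complex, and fibers carry the reduced structure unless we say otherwise.

A symplectic surface singularity can be recognized from the exceptional curve of its minimal resolution. Yamagishi \cite[Thm. 3.6]{Y} found four-dimensional symplectic singularities, in the sense of \cite{Be}, with the same property. Let $\Gamma$ be a surface with one ADE-singularity and let $\psi:\cH\to\Hilb^2(\Gamma)$ be the symplectic resolution of its Hilbert square. His theorem says that if a two-dimensional fiber $\psi^{-1}(q)$ is isomorphic to the fiber over $x$ of a symplectic resolution $Y\to X$ of a fourfold, then the germs $(X,x)$ and $(\Hilb^2(\Gamma),q)$ are isomorphic.

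The proof in \cite{Y} first computes the fibers type by type, through sequences of Mukai flops (120 of them for $\mathbf{E}_8$). It then determines the formal Poisson neighborhood of each component and compares the ways of gluing these neighborhoods. Afterwards, a comparison with Lorist's description of Springer fibers \cite{Lo} shows that the singularities are Slodowy slices.

In this paper we prove the theorem (Theorem \ref{thm:main}) by going to the Slodowy slice directly. The fiber contains one family of projective lines for each simple root, and it is connected by chains of these lines. In $Y$ the lines sweep out divisors whose intersection numbers with the lines are given by the Cartan matrix. These divisors give a principal bundle for a Borel subgroup, together with a nilpotent section, and hence a map from $Y$ to the resolution of a Slodowy slice. Both spaces have trivial canonical bundle, so the differential of this map has to be computed at one point only. We need no flops, no list of the components of the fiber and no gluing. The identification with Slodowy slices (Theorem \ref{thm:slice}) comes out of the same argument.

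Several ideas are borrowed. The closest precedent is the work of Friedman and Morgan \cite{FM} and of Chen and Leung \cite{CL1} on surfaces, where a bundle built from the root divisors is deformed until it is trivial on the $(-2)$-curves. In particular, our induction on the height of roots follows \cite[\S2]{CL1}, and the relation of those bundles to the flag variety is studied in \cite{CL2}. What we add to this construction is the nilpotent section and the passage to dimension four. Flag varieties are recognized from their $\PP^1$-fibrations in \cite{OSWW}, and vector bundles are trivialized along chains of rational curves in \cite{AW}. On $\cH$ we use the model of \cite{CGGS}, Nakajima's Hecke correspondences \cite{N1}, and the Euler form as in \cite{CB1}. For other isomorphisms of Hilbert schemes or quiver varieties with Slodowy slices, see \cite{M} in type $\mathbf{A}$ and \cite{HL,Li} in type $\mathbf{D}$.

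Section \ref{2} describes the lines in $\cH$. In Section \ref{3} we deform them in $Y$ and construct the principal bundle. In Section \ref{4} we study the map to the Slodowy slice and deduce the two theorems.

\section{Lines in the resolution of $\Hilb^2(\Gamma)$}\label{2}

Let $\g$ be the simple Lie algebra of the same type as $\Gamma$. We denote its simple roots by $\alpha_1,\dots,\alpha_n$, normalized by $(\alpha_i,\alpha_i)=2$. A {\em Dynkin tree} is a connected nodal curve whose components are projective lines and whose dual graph is an ADE diagram.

Let $\pi:Y\to X$ be a symplectic resolution of a 4-dimensional symplectic variety, let $\omega$ be the symplectic form of $Y$, and let $F=\pi^{-1}(x)$ be a 2-dimensional fiber. We work analytically near $F$. Thus $X$ stands for a Stein neighborhood of $x$, which we shrink freely, and $Y$ for its preimage. In particular $\pi$ contracts every connected compact curve.

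\begin{dfn}\label{dfn}
A {\bf system of rulings} along $F$ consists of smooth divisors $E_1,\dots,E_n\subset Y$ and $\PP^1$-bundles $p_i:E_i\to S_i$, whose fibers are called {\bf lines of type $i$}, such that
\begin{enumerate}
\item[{\rm(R1)}] $F_i:=F\cap E_i$ equals $p_i^{-1}(D_i)$ for a Dynkin tree $D_i\subset S_i$,
\item[{\rm(R2)}] $E_i\cdot\ell=-(\alpha_i,\alpha_j)$ for every line $\ell$ of type $j$, and
\item[{\rm(R3)}] any two points of $F$ are joined by a chain of lines.
\end{enumerate}
\end{dfn}

Suppose that a smooth divisor $E\subset Y$ is a $\PP^1$-bundle over a surface $S$. Every holomorphic 2-form on $E$ comes from $S$, and $\omega|_E$ vanishes nowhere. Hence, for a fiber $\ell$ and a point $y\in\ell$,
\begin{equation}\label{eq:E}
K_S\cong\cO_S,\qquad \cO_E(E)\cong K_{E/S},\qquad T_yE=(T_y\ell)^{\perp}.
\end{equation}
So the components of $D_i$ in (R1) are $(-2)$-curves, and near $D_i$ the surface $S_i$ is the minimal resolution of an ADE-singularity.

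We now construct a system of rulings on $\cH$. The question is local on $\Gamma$, so we take $\Gamma=\C^2/\Delta$ for a finite subgroup $\Delta\subset SL_2(\C)$. Put $R=\C[z_1,z_2]$. In this section all ideals, $R$-modules and homomorphisms are $\Delta$-equivariant. Let $\rho_0,\dots,\rho_n$ be the irreducible representations of $\Delta$, with $\rho_0$ trivial, regarded as modules supported at the origin. By the McKay correspondence, the representation ring carries the affine Cartan form, the class $\delta$ of the regular representation lies in its radical, and we may identify $[\rho_i]$ with $\alpha_i$ for $i\ge1$. For finite-dimensional modules, the Koszul resolution and Serre duality give
\begin{equation}\label{eq:euler}
\dim\Hom(M,M')+\dim\Hom(M',M)-\dim\mathrm{Ext}^1(M,M')=([M],[M'])
\end{equation}
(cf. \cite[Lem. 1]{CB1}).

For $\beta$ in the root lattice of $\g$, let $\cH(\beta)$ be the Hilbert scheme of ideals $I\subset R$ with $[R/I]=2\delta-\beta$. This is a quiver variety, and we use the following standard facts (\cite{N1,N2}; see \cite{CB2} for connectedness): {\em $\cH(\beta)$ is nonempty exactly when $(\beta,\beta)\le4$, and then it is a connected symplectic manifold of dimension $4-(\beta,\beta)$.}

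The scheme $\Hilb^2(\Gamma)$ is locally cut out by two equations in the smooth sixfold $\Hilb^2(\C^3)$, and the complement of $\Hilb^2(\Gamma_{\mathrm{reg}})$ in it has dimension 2. It is therefore a normal variety. The map
$$\psi:\cH:=\cH(0)\to\Hilb^2(\Gamma),\qquad I\mapsto I^\Delta$$
is projective and is an isomorphism over $\Hilb^2(\Gamma_{\mathrm{reg}})$, so it is the symplectic resolution. (For its uniqueness, which we use only to name $\psi$, see \cite[Thm. 1.1]{CGGS} and \cite[Thm. 1.4]{CY}.)

For $I\in\cH(\beta)$ and $i\ge1$, put $\sigma_i(I)=\dim\Hom(\rho_i,R/I)$ and $\tau_i(I)=\dim\Hom(I,\rho_i)$. We have $\Hom(R/I,\rho_i)=0$ and $\mathrm{Ext}^1(R/I,\rho_i)=\Hom(I,\rho_i)$, so (\ref{eq:euler}) gives
\begin{equation}\label{eq:st}
\tau_i(I)-\sigma_i(I)=(\beta,\alpha_i).
\end{equation}
We can enlarge $I$ by up to $\sigma_i(I)$ copies of $\rho_i$, or shrink it by up to $\tau_i(I)$ copies, without changing $I^\Delta$. Hence
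\begin{equation}\label{eq:bound}
(\beta+m\alpha_i,\beta+m\alpha_i)\le4\qquad\text{for }-\tau_i(I)\le m\le\sigma_i(I).
\end{equation}

\begin{lem}\label{lem:hecke}
The set $E_i=\{I\in\cH\mid\sigma_i(I)>0\}$ is a smooth divisor and a $\PP^1$-bundle over $S_i=\cH(\alpha_i)$. These bundles satisfy {\rm(R2)}, and the map $S_i\to\Hilb^2(\Gamma)$, $J\mapsto J^\Delta$, is generically finite.
\end{lem}

{\em Proof.} Since $(2\alpha_i,2\alpha_i)>4$, we have $\sigma_i\le1$ on $\cH$, while $\sigma_i=0$ and $\tau_i=2$ on $S_i$. Consider the scheme of pairs $(I,J)\in\cH\times S_i$ with $I\subset J$. It is proper over both factors, and its scheme-theoretic fibers over $J$ and over $I$ are the projective spaces of $\Hom(J,\rho_i)$ and of $\Hom(\rho_i,R/I)$. So it is a $\PP^1$-bundle over the smooth surface $S_i$, and it embeds in $\cH$ with image $E_i$.

Let $o\in\Gamma$ be the singular point and let $p\ne o$. Near the fiber over $\{o,p\}$, the space $\cH$ is the product of the minimal resolution $\Delta\text{-}\Hilb(\C^2)$ of $\Gamma$ with a neighborhood $U$ of $p$. There $E_i=C_i\times U$, where $C_i$ is the locus of quotients of $R$ with $\rho_i$ in the socle. By the theorem of Ito and Nakamura \cite{IN,CB1}, the $C_i$ are the exceptional curves and $C_i\cdot C_j=-(\alpha_i,\alpha_j)$. Since each $S_j$ is connected, both remaining claims follow.
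\qed

\vspace{3mm}

Fix $q\in\Hilb^2(\Gamma)$ and put $F(\beta)=\{I\in\cH(\beta)\mid I^\Delta=q\}$.

\begin{lem}\label{lem:conn}
Each nonempty $F(\beta)$ is connected. Any two points of $F(0)=\psi^{-1}(q)$ are joined by a chain of lines.
\end{lem}

{\em Proof.} For distinct $I,I'\in F(\beta)$, put $M=I/(I\cap I')$, $M'=I'/(I\cap I')$ and $J=I+I'$. We use induction on $d(I,I')=\dim M$. The modules $M$ and $M'$ have the same class $\gamma\ne0$, which does not involve $\rho_0$. Thus
\begin{equation}\label{eq:hom}
\dim\Hom(M,M')+\dim\Hom(M',M)\ge(\gamma,\gamma)\ge2.
\end{equation}
Every submodule of class $\gamma$ in $J/(I\cap I')=M\oplus M'$ defines a point of $F(\beta)$. Take a nonzero homomorphism in either direction, say $u:M\to M'$, and let $I_u$ be the point defined by $\ker u\oplus\mathrm{im}\,u$. Then
$$d(I,I_u)=\mathrm{rank}\,u,\qquad d(I_u,I')=\dim M-\mathrm{rank}\,u.$$
The graphs of $tu$ join $I$ (at $t=0$) to $I_u$ (at $t=\infty$). This proves the first claim.

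Now let $\beta=0$. If $u$ can be chosen non-invertible, we apply the induction hypothesis to $(I,I_u)$ and $(I_u,I')$. Otherwise $M\cong M'$, and both spaces in (\ref{eq:hom}) have dimension one, because a pencil of square matrices has a singular member. Hence $\gamma$ is a root. A simple quotient of $M$ has no invariants, so it is $\rho_i$ for some $i\ge1$. Then $J\in\cH(\gamma)$ has $\tau_i(J)\ge2$, and (\ref{eq:bound}) with $m=-2$ reads $10-4(\gamma,\alpha_i)\le4$. This forces $\gamma=\alpha_i$, so $I$ and $I'$ lie on the line over $J\in S_i$.
\qed

\begin{prop}\label{prop:H}
There is a system of rulings along every 2-dimensional fiber of $\psi$.
\end{prop}

{\em Proof.} It remains to show that $D_i=F(\alpha_i)$ is a Dynkin tree. Let $(\alpha_i,\alpha_j)=-1$. Since $\alpha_i+2\alpha_j$ has square 6, formulas (\ref{eq:st}) and (\ref{eq:bound}) give $\sigma_j=1$ on $\cH(\alpha_i)$ and $\tau_j=1$ on $\cH(\alpha_i+\alpha_j)$. So inclusion of ideals defines a bijection between $D_i$ and $F(\alpha_i+\alpha_j)$, and the same holds for $D_j$. The fiber is 2-dimensional and is covered by lines, so some $D_i$ is infinite, and therefore all of them are. By the two lemmas, $D_i$ is a connected curve contracted by a generically finite map from a smooth surface with trivial canonical bundle. It is thus a negative definite configuration of $(-2)$-curves, that is, a Dynkin tree.
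\qed

\section{Principal bundles near central fibers}\label{3}

We first show that the rulings can be recovered from the abstract fiber. For deformations of rational curves in symplectic manifolds in general, see \cite{R,W}. In our case a direct argument of $T^1$-lifting type is enough.

\begin{prop}\label{prop:transfer}
Let $\pi:Y\to X$ be a symplectic resolution of a 4-dimensional symplectic variety. Suppose that $F=\pi^{-1}(x)$ is identified with a 2-dimensional fiber of $\psi$. Then $Y$ has a system of rulings along $F$ with the same bundles $F_i\to D_i$ as $\cH$.
\end{prop}

{\em Proof.} A line $\ell\subset F_i$ is a ruling of a smooth rational surface $V\subset F$, namely the preimage of a component of $D_i$. Since $V$ has no nonzero 2-forms, it is Lagrangian both in $Y$ and in $\cH$.

Let $\mathcal{D}$ be the germ at $[\ell]$ of the Douady space of $Y$, let $p:\mathcal{C}\to\mathcal{D}$ be the universal curve, and let $N$ be its normal bundle in $\mathcal{D}\times Y$. The symplectic form gives an exact sequence
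$$0\to Q\to N\to\Omega^1_{\mathcal{C}/\mathcal{D}}\to0 .$$
The bundle $Q|_\ell=T_\ell^\perp/T_\ell$ is an extension of $N_{\ell/V}^*$ by $N_{\ell/V}\cong\cO_\ell$. It is therefore trivial, and by rigidity $Q\cong\cO_{\mathcal{C}}^{\oplus2}$. By the universal property of $\mathcal{D}$, we have
$$\mathrm{Der}(\cO_{\mathcal{D}},\mathcal{M})=p_*(N\otimes p^*\mathcal{M})=p_*(Q\otimes p^*\mathcal{M})=\mathcal{M}^{\oplus2}$$
functorially in the coherent sheaf $\mathcal{M}$. So $\Omega^1_{\mathcal{D}}$ is free of rank 2, and $\mathcal{D}$ is a smooth surface. Nonzero sections of $N|_\ell$ vanish nowhere, so $\mathcal{C}\to Y$ is an immersion.

The same argument applies to $\cH$ and shows that, near $D_i$, the surface $S_i$ is open in the Douady space of $\cH$. Hence $D_i$ is a connected component of the reduced Douady space of $F$. Let $S_i^Y$ be a small connected neighborhood of $D_i$ in the Douady space of $Y$. A curve in this family which meets $F$ lies in $F$, and so corresponds to a point of $D_i$. The map from the universal curve to $Y$ is an immersion, and it is injective on the compact set $F_i$. After shrinking $S_i^Y$ and then $X$, it is an isomorphism onto a closed smooth divisor $E_i^Y$ with $E_i^Y\cap F=F_i$. This gives (R1), and (R3) is inherited from $\cH$.

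For (R2), it suffices to show $E_i^Y\cdot\ell=E_i\cdot\ell$ for a line $\ell\subset F$ of type $j$. If $\ell\subset F_i$, both numbers are the degree of $K_{F_i/D_i}$ on $\ell$, by (\ref{eq:E}). If $\ell\cap F_i=\emptyset$, both are zero. In the remaining case $E_i\cdot\ell=1$, so in $\cH$ the line $\ell$ meets $E_i$ transversally at a single point $y$. Take $V\supset\ell$ as above, and let $\ell'$ be the line of type $i$ through $y$. As $V$ is Lagrangian, (\ref{eq:E}) shows that $V$ is transversal to $E_i$ at $y$ if and only if $T_y\ell'\not\subset T_yV$. This condition is intrinsic to $F$ and holds in $\cH$, so $V$ is also transversal to $E_i^Y$ at $y$. Near $y$ the two divisors thus cut out the same reduced curve $V\cap F_i$ on $V$, and $E_i^Y\cdot\ell=1$.
\qed

\vspace{3mm}

For the rest of this section, $Y$ is any symplectic resolution with a system of rulings along $F$. For a coherent sheaf $\mathcal{F}$ on $Y$ we write $H^k(\mathcal{F})=(R^k\pi_*\mathcal{F})_x$. These groups vanish for $k\ge3$ because $\dim F=2$. Also $H^k(\cO_Y)=0$ for $k\ge1$, by Grauert--Riemenschneider vanishing.

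For $\alpha=\sum m_i\alpha_i$, put $E_\alpha=\sum m_iE_i$ and $L_\alpha=\cO_Y(E_\alpha)$. The degree of $L_\alpha$ on a line of type $j$ is $-(\alpha,\alpha_j)$. Let $\theta$ be the highest root and put $Z=E_\theta$. The support of $Z$ is $\bigcup_i E_i$, which contains $F$.

\begin{lem}\label{lem:coh}
{\rm(1)} For every positive root $\alpha$, the inclusion $L_\alpha\subset L_\theta$ induces isomorphisms on all $H^k$.

{\rm(2)} If a vector bundle $\cV$ is trivial on every line, then the restriction $H^k(\cV|_Z)\to H^k(\cV|_{E_i})$ is bijective for all $i$ and $k$.

{\rm(3)} $H^1(\cO_Z)=0$, and $H^2(L_\alpha)=0$ for every positive root $\alpha$.

{\rm(4)} There is $\xi\in H^1(L_\theta)$ such that, for each $i$, the corresponding class in $H^1(L_{\alpha_i})$ is nonzero on every line of type $i$.
\end{lem}

{\em Proof.} One can go from any positive root to $\theta$ through roots, by steps $\beta\mapsto\beta+\alpha_j$. At such a step $(\beta,\alpha_j)=-1$. So both
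$$L_{\beta+\alpha_j}/L_\beta=L_{\beta+\alpha_j}|_{E_j}\quad\text{and}\quad\ker(\cO_{E_{\beta+\alpha_j}}\to\cO_{E_\beta})=L_{-\beta}|_{E_j}$$
have degree $-1$ on the fibers of $p_j$. They have no cohomology, even after tensoring with $\cV$. This proves (1) and (2).

Since ADE-singularities are rational, $H^1(\cO_Z)=H^1(\cO_{E_i})=H^1(\cO_{S_i})=0$. By (\ref{eq:E}), for $k\ge1$ we have
$$H^k(L_{\alpha_i})=H^k(K_{E_i/S_i})=H^{k-1}(\cO_{S_i}).$$
The case $k=2$ completes (3). For $k=1$, restricting a class to a line amounts to evaluating a function at a point of $S_i$. The functions which vanish somewhere on $D_i$ form a hyperplane, as $D_i$ is compact and connected. We choose $\xi$ outside the resulting $n$ hyperplanes of $H^1(L_\theta)$ and shrink $X$.
\qed

\vspace{3mm}

Let $G$ be the adjoint group of $\g$, let $T\subset B$ be the maximal torus and the Borel subgroup given by our roots, and let $\fn=\bigoplus_{\alpha>0}\g_\alpha$. Let $P_i\supset B$ be the minimal parabolic subgroup for $\alpha_i$. The translates of $P_i/B$ are the {\em lines of type $i$} in $G/B$. We fix nonzero vectors $\varepsilon_i\in\g_{\alpha_i}$ and denote by $f_i$ the canonical section of $L_{\alpha_i}=\cO_Y(E_i)$.

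\begin{prop}\label{prop:bundle}
There are a holomorphic principal $B$-bundle $\cP$ on $Y$ and a holomorphic section $v$ of $\cP\times_B\fn$ such that, for each $i$,

{\rm(1)} the line bundle associated with the character $\alpha_i$ is $L_{\alpha_i}$, and the image of $v$ in it is $f_i$, and

{\rm(2)} the restriction of $\cP$ to any line of type $i$ is isomorphic to the $B$-bundle $P_i\to P_i/B$.
\end{prop}

{\em Proof.} The simple roots form a basis of the characters of $T$. So the $L_{\alpha_i}$ define a $T$-bundle, and hence a $B$-bundle $\cP_0$. We have $\cP_0\times_B\fn=\bigoplus_{k\ge1}\cU_k$, where $\cU_k$ is the sum of the $L_\alpha\otimes\g_\alpha$ over the roots of height $k$. Put $v_1=\sum f_i\otimes\varepsilon_i$. We look for smooth $(0,1)$-forms $a_k$ with values in $\cU_k$ and smooth sections $v_{k+1}$ of $\cU_{k+1}$ such that, for all $k\ge1$,
\begin{equation}\label{eq:MC}
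\bar\partial a_k=-\frac12\sum_{r=1}^{k-1}[a_r,a_{k-r}],\qquad
\bar\partial v_{k+1}=-\sum_{r=1}^{k}[a_r,v_{k+1-r}].
\end{equation}
These equations say that $\bar\partial+\sum a_k$ is an integrable holomorphic structure on $\cP_0$, which will be $\cP$, and that $v=\sum v_k$ is holomorphic for it. Property (1) is then clear.

Let $\g_k$ be the sum of the root spaces of height $k$, and put $\varepsilon=\sum\varepsilon_i$. Lemma \ref{lem:coh}(1) identifies the map $[-,v_1]:H^1(\cU_k)\to H^1(\cU_{k+1})$ with
$$\mathrm{id}\otimes[-,\varepsilon]:H^1(L_\theta)\otimes\g_k\to H^1(L_\theta)\otimes\g_{k+1}.$$
This map is surjective, because $\varepsilon$ is the raising operator of a principal $\mathfrak{sl}_2$-triple for which $\g_k$ is the space of weight $2k$.

Let $a_1$ represent $\xi\otimes\varepsilon$. Since $[\varepsilon,\varepsilon]=0$, we can solve for $v_2$. Now let $k\ge2$, and assume (\ref{eq:MC}) for smaller indices. The right side of the first equation is $\bar\partial$-closed by the Jacobi identity. Since $H^2(\cU_k)=0$, a solution $a_k$ exists. The right side of the second equation is then $\bar\partial$-closed, again by the Jacobi identity. By the surjectivity above, we can make it exact by adding a closed form to $a_k$. This gives $v_{k+1}$. The process ends at the height of $\theta$.

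Let $\ell$ be a line of type $i$. Any $B$-bundle on $\ell$ with the same associated $T$-bundle as $\cP_0|_\ell$ is given by an operator $\bar\partial+\sum a_k$ on $\cP_0|_\ell$. For a positive root $\alpha\ne\alpha_i$ we have $\deg L_\alpha|_\ell\ge-1$, so $H^1(\ell,L_\alpha)=0$. Gauge transformations, applied in order of increasing height, therefore remove all components except that of $\alpha_i$. Thus the bundle is determined by a class in $H^1(\ell,L_{\alpha_i})\cong\C$, and all nonzero classes are conjugate under $T$. The class of $\cP|_\ell$ is nonzero by the choice of $\xi$. The bundle $P_i\to P_i/B\cong\ell$ has the same associated $T$-bundle. Its class is also nonzero, since its associated $\g$-bundle is trivial, while that of $\cP_0|_\ell$ has a summand $\cO(-2)$. This proves (2).
\qed

\begin{prop}\label{prop:trivial}
The $G$-bundle $\cP\times_BG$ is trivial near $F$.
\end{prop}

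{\em Proof.} It is enough to trivialize the vector bundle $\cV=\cP\times_B\g$. Indeed, the $G$-bundle is then given by a map from $Y$ to the affine variety $GL(\g)/G$. Such a map is constant on $F$, so it lifts to $GL(\g)$ near $F$.

We first trivialize $\cV$ on $E_i$. By Proposition \ref{prop:bundle}(2), $\cV$ is trivial on every line, so $\cV|_{E_i}=p_i^*\cV_i$ for a vector bundle $\cV_i$ on $S_i$. Fix $y_0\in F$. For a sequence of types $w=(i_1,\dots,i_m)$ with $i_m=i$, let $W_w$ be the set of $(y_1,\dots,y_m)\in F^m$ such that $y_{r-1}$ and $y_r$ lie on a common line of type $i_r$ for every $r$. This is a projective algebraic set. The pullbacks of $\cV$ to $W_w$ by $y_{r-1}$ and by $y_r$ are isomorphic, since both come from $\cV_{i_r}$. So $\cV_i$ pulls back to a trivial bundle under $p_i\circ y_m:W_w\to D_i$. By (R3), the images of these countably many maps cover $D_i$. Each component $C\cong\PP^1$ of $D_i$ is therefore contained in one image, and $\cV_i|_C$ becomes trivial on a finite cover of $C$. Being a sum of line bundles, $\cV_i|_C$ is itself trivial.

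It follows that $\cV_i$ is trivial near $D_i$. This is a well-known property of ADE-singularities (cf. \cite{FM}): the formal neighborhood of $D_i$ is exhausted by an increasing sequence of cycles whose ideals have successive quotients $\cO_C(m)$ with $m\ge-1$, so a frame on one component extends to all orders. Thus $\cV|_{E_i}$ is trivial for every $i$.

Apply Lemma \ref{lem:coh}(2) to $\cO_Y$ and to $\cV$. We see that $H^0(\cV|_Z)$ is a free $H^0(\cO_Z)$-module and that a basis restricts to a frame on every $E_i$. Hence $\cV|_Z$ is trivial.

Finally we extend the frame from $Z$. Put $L=\cO_Z(-Z)$. The lowest root space is a quotient of the $B$-module $\g$, so $L$ is a quotient of $\cV|_Z\cong\g\otimes\cO_Z$. The Koszul complex gives exact sequences
$$\textstyle\bigwedge^2\g\otimes L^{k-2}\to\g\otimes L^{k-1}\to L^k\to0.$$
The functor $H^2$ is right exact and $L^{-1}$ is a quotient of $L_\theta$. So Lemma \ref{lem:coh}(3) gives $H^2(L^k)=0$ for $k=-1$, and then for all $k\ge-1$. Consequently $\g\otimes H^1(L^{k-1})\to H^1(L^k)$ is surjective for $k\ge1$. Since $H^1(\cO_Z)=0$, we get $H^1(L^k)=0$ for all $k\ge0$. The frame on $Z$ therefore lifts successively to every $kZ$, and in particular to the formal neighborhood of $F$. By the theorem on formal functions, its restriction to $F$ lifts to $H^0(\cV)$, and this lift is a frame near $F$.
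\qed

\section{The map to a Slodowy slice}\label{4}

Let $\cN\subset\g$ be the nilpotent cone and let $\widetilde{\cN}=G\times_B\fn\to\cN$ be the Springer resolution. Its fiber $\cB_e\subset G/B$ over $e$ consists of the Borel subalgebras containing $e$. For an $\mathfrak{sl}_2$-triple $(e,h,e^-)$, the {\em Slodowy slice} is $\cS_e=(e+\ker\mathrm{ad}\,e^-)\cap\cN$. We use the following standard facts (\cite{Sl}, \cite[Ch. 3]{CG}, \cite[\S2]{Gi}). The action map $G\times(e+\ker\mathrm{ad}\,e^-)\to\g$ is a submersion. The slice $\cS_e$ is normal, its preimage $\widetilde{\cS}_e\subset\widetilde{\cN}$ is a symplectic resolution of it, and
$$\dim\cS_e=\dim\cN-\dim Ge=2\dim\cB_e.$$
We call $e$ {\em sub-subregular} if this number is 4.

Let $E'_i\subset\widetilde{\cN}$ be the divisor on which the $\alpha_i$-coordinate of $\fn$ vanishes. A point $(\fb,e)$ lies in $E'_i$ if and only if the line of type $i$ through $\fb$ lies in $\cB_e$. For $i\ne k$, let $\fu_{ik}\subset\fn$ be the nilradical of the standard parabolic subalgebra whose Levi factor has simple roots $\alpha_i$ and $\alpha_k$. The first part of the next lemma is due to Tits and Spaltenstein (see \cite{Sp}).

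\begin{lem}\label{lem:springer}
{\rm(1)} Any two points of $\cB_e$ are joined by a chain of lines in $\cB_e$.

{\rm(2)} Suppose that $e$ is sub-subregular and that $\cB_e\cap E'_k$ contains a line of type $i\ne k$. Then $(\alpha_i,\alpha_k)=0$, and $Ge$ is the dense orbit in $G\fu_{ik}$.
\end{lem}

{\em Proof.} (1) Given distinct $\fb,\fb'\in\cB_e$, choose a common Cartan subalgebra and a simple root $\alpha_i$ of $\fb$ which is not a root of $\fb'$. Then $e$ has no $\alpha_i$-component, so the line of type $i$ through $\fb$ lies in $\cB_e$. This line contains the reflection $s_i\fb$, which shares more roots with $\fb'$ than $\fb$ does. We conclude by induction.

(2) After conjugation, the line is $P_i/B$. The conditions at its points $B$ and $s_iB$ say that $e\in\fn$ has no components along $\alpha_i$, $\alpha_k$ and $s_i(\alpha_k)$. Thus $e\in\fu_{ik}$. The set $G\fu_{ik}$ is irreducible, and
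$$\dim\cN-4=\dim Ge\le\dim G\fu_{ik}\le2\dim\fu_{ik}\le\dim\cN-4.$$
So equality holds throughout, which gives both claims.
\qed

\begin{prop}\label{prop:key}
Suppose that $\pi:Y\to X$ has a system of rulings along $F=\pi^{-1}(x)$. Then there are $i\ne k$ such that $F_k$ contains a line of type $i$. For any such pair, an element $e$ of the dense orbit in $G\fu_{ik}$ is sub-subregular, and $(X,x)\cong(\cS_e,e)$.
\end{prop}

{\em Proof.} If there were no such pair, each line in $F$ would meet only finitely many others. By (R3), the 2-dimensional variety $F$ would be a countable union of curves, which is absurd. Fix such a pair, and a line $\ell\subset F_k$ of type $i$.

Choose a trivialization of $\cP\times_BG$. Then $(\cP,v)$ defines a holomorphic map $\Phi:Y\to\widetilde{\cN}$. Since $X$ is normal, $\Phi$ covers a map $\phi:X\to\cN$. Put $e=\phi(x)$. Using a local section of the submersion above, we change the trivialization by a map $X\to G$ so that $\phi(X)\subset\cS_e$. We obtain
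$$\Phi:Y\to\widetilde{\cS}_e .$$
By Proposition \ref{prop:bundle}, for every $j$ we have $\Phi^*E'_j=E_j$, and $\Phi$ maps each line of type $j$ isomorphically onto a line of type $j$. So if a line in $\cB_{\phi(x')}$ meets the image of $\pi^{-1}(x')$, it is contained in that image. Lemma \ref{lem:springer}(1) gives
\begin{equation}\label{eq:onto}
\Phi(\pi^{-1}(x'))=\cB_{\phi(x')}\qquad\text{for all }x'\in X.
\end{equation}
In particular $\dim\cB_e\le2$, that is, $\dim\widetilde{\cS}_e\le4$.

Take $y\in\ell$, and let $\Lambda\subset T_yY$ be spanned by the tangents to the lines of types $i$ and $k$ through $y$. Lines of different types in $G/B$ have independent tangents, so $\Lambda$ is a plane on which $d\Phi_y$ is injective. By (\ref{eq:E}) and the inclusion $\ell\subset E_k$, this plane is Lagrangian. The equations of $E_i$ and $E_k$ are pulled back by $\Phi$, so
$$\ker d\Phi_y\subset T_yE_i\cap T_yE_k=\Lambda^\perp=\Lambda .$$
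Hence $d\Phi_y$ is injective. It follows that $\dim\widetilde{\cS}_e=4$, and Lemma \ref{lem:springer}(2), applied to $\Phi(\ell)$, shows that $Ge$ is dense in $G\fu_{ik}$.

The Jacobian of $\Phi$ with respect to the two symplectic volume forms is a holomorphic function on $Y$. It is constant on $F$ and nonzero at $y$. So, after shrinking $X$, the map $\Phi$ is a local isomorphism. Then $\Phi^{-1}(\cB_e)=\pi^{-1}(\phi^{-1}(e))$ has dimension 2, while by (\ref{eq:onto}) each fiber of $\pi$ in it has dimension at least 2. Thus $\phi^{-1}(e)$ is discrete, and we may assume $\Phi^{-1}(\cB_e)=F$.

Now $F\to\cB_e$ is a finite \'etale covering of a connected variety, say of degree $d$. Its restriction $F_i\to\cB_e\cap E'_i$ has the same degree. The Euler characteristic of the structure sheaf is multiplicative in finite \'etale coverings of projective schemes, by Riemann--Roch \cite[\S18.3]{Fu}. So $d$ divides $\chi(\cO_{F_i})=\chi(\cO_{D_i})=1$. Therefore $\Phi$ is injective on $F$, and it maps a neighborhood of $F$ isomorphically onto a neighborhood of $\cB_e$. Taking holomorphic functions and using normality, we get $\cO_{X,x}\cong\cO_{\cS_e,e}$.
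\qed

\begin{thm}[{\cite[Thm. 3.6]{Y}}]\label{thm:main}
Let $\Gamma$ be a surface with one ADE-singularity, and let $\psi^{-1}(q)$ be a 2-dimensional fiber of the symplectic resolution $\psi:\cH\to\Hilb^2(\Gamma)$. If a symplectic resolution $\pi:Y\to X$ of a 4-dimensional symplectic variety has a fiber $\pi^{-1}(x)$ isomorphic to $\psi^{-1}(q)$, then $(X,x)\cong(\Hilb^2(\Gamma),q)$ as analytic germs.
\end{thm}

{\em Proof.} Identify the two fibers. By Propositions \ref{prop:H} and \ref{prop:transfer}, both $\cH$ and $Y$ have systems of rulings along this fiber, with the same lines in it. So Proposition \ref{prop:key} applies to both with the same pair $(i,k)$, and the two germs are isomorphic to the same Slodowy slice.
\qed

\vspace{3mm}

The application given in \cite[Thm. 4.2]{Y} now requires no description of the Springer fibers.

\begin{thm}\label{thm:slice}
Up to isomorphism, the germs $(\Hilb^2(\Gamma),q)$ with $\dim\psi^{-1}(q)=2$ are exactly the germs $(\cS_e,e)$ with $e\in\g$ sub-subregular.
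\end{thm}

{\em Proof.} Each such germ of $\Hilb^2(\Gamma)$ is a sub-subregular slice by Propositions \ref{prop:H} and \ref{prop:key}. Conversely, let $e$ be sub-subregular. The countability argument in the proof of Proposition \ref{prop:key} applies to $\cB_e$. So, by Lemma \ref{lem:springer}, $Ge$ is dense in $G\fu_{ik}$ for some orthogonal $\alpha_i$ and $\alpha_k$. Since $\alpha_i+\alpha_k$ has square 4, there is an ideal $J\in\cH(\alpha_i+\alpha_k)$, and $\tau_i(J)=\tau_k(J)=2$ by (\ref{eq:st}) and (\ref{eq:bound}). The kernels of the surjections $J\to\rho_i\oplus\rho_k$ form a copy of $\PP^1\times\PP^1$ in the fiber over $q=J^\Delta$, ruled by lines of types $i$ and $k$. This fiber has dimension 2 by Lemmas \ref{lem:hecke} and \ref{lem:conn}, and Proposition \ref{prop:key} gives $(\Hilb^2(\Gamma),q)\cong(\cS_e,e)$.
\qed

\end{document}
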